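\documentclass[10pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tr}{{\rm tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of exponential stability under small fBm]{A short proof of exponential stability for evolution equations driven by small fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duc, Garrido-Atienza, Neuenkirch and Schmalfu{\ss} on the global exponential stability of evolution equations driven by a H\"older path of exponent larger than $1/2$. Solutions are measured by sums of squared increments. This removes the fractional calculus, the weighted H\"older estimates and the Gronwall lemma, and it gives explicit constants. The application to a small fractional Brownian motion reduces to one integral inequality and the ergodic theorem.
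\end{abstract}

\maketitle

\section{Introduction}

This note concerns the decay to zero of the solutions of
\begin{equation}\label{spde}
 du(t)=(Au(t)+F(u(t)))\,dt+G(u(t))\,dB^H(t),\quad t\ge0,\qquad u(0)=u_0,
\end{equation}
in a separable Hilbert space $V$. Here $A$ is a negative self-adjoint operator with semigroup $S$, the maps $F$ and $G$ are Lipschitz and vanish at zero, and $B^H$ is a $V$-valued fractional Brownian motion (fBm) with Hurst parameter $H\in(1/2,1)$.

Since an fBm with $H\ne1/2$ is neither Markov nor a semimartingale, the stability theory of It\^o equations does not apply to \eqref{spde}, and one argues path by path. Local exponential stability in finite dimensions was obtained in this way in \cite{GNS}. Global exponential stability for \eqref{spde} is due to Duc, Garrido-Atienza, Neuenkirch and Schmalfu{\ss} \cite[Theorem 7]{DGNS}. Their proof rests on an estimate from \cite{CGGS}, obtained with fractional derivatives, for the convolution integral in a H\"older norm with a weight at the initial time. They expand the solution over all earlier intervals of a sequence of stopping times and apply a discrete Gronwall lemma. Six further lemmas show that the stopping times of an fBm grow fast enough.

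Later work has simplified or extended parts of this scheme. Duc and Hong \cite{DH} treat Young equations in $\RR^d$ in $p$-variation norms, with constants that involve the operator norm of $A$. Duc, Hong and Cong \cite[Lemma 3.1]{DHC} count stopping times by a short ergodic argument. For unbounded $A$, the convolution can also be estimated by semigroup versions of the sewing lemma \cite{GT}, with singular weights when the initial value is not regular \cite{HN,ALT}. Local stability for rough evolution equations is studied in \cite{GVR}.

The weights are needed because $t\mapsto S(t)v$ has no H\"older bound in terms of $\|v\|$. However, by self-adjointness, the sum of its squared increments is at most $\|v\|^2$, and such a bound suffices for Young integration against a path of H\"older exponent larger than $1/2$. We therefore measure the solution by its squared increments along equidistant times. On an interval $[a,b]$ where drift and noise have total size $\kappa<1$, this gives
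\[
 \|u(t)-S(t-a)u(a)\|\le\frac{\kappa}{1-\kappa}\,\|u(a)\|.
\]
Iterating this bound proves the stability theorem, with the rate of \cite{DGNS}. For an fBm, the number of stopping times is bounded by the time integral of a stationary process, so their growth follows from Birkhoff's theorem.

The ingredients are classical. Lemma \ref{young} is the dyadic form of Young's inequality \cite{You}; for related estimates in Besov scales see \cite{FS} and, for monotone SPDEs, \cite{BW}. Lemma \ref{square} is an elementary case of discrete maximal regularity \cite{Blu}, and much deeper variation bounds for analytic semigroups are proved in \cite{LMX}. The stopping times and the hypotheses on them are taken from \cite{DGNS}, which follows \cite{GGS}. What we add is the way these are combined. No estimate from \cite{DGNS} or \cite{CGGS} is used.

Section \ref{s2} contains the assumptions and the local estimate. The stability theorem is stated and proved in Section \ref{s3}. Section \ref{s4} verifies its hypotheses on the stopping times for an fBm, and Section \ref{s5} shows that small noise preserves the deterministic rate of decay up to an arbitrarily small loss.

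\section{Analytic preliminaries. A local estimate for mild solutions}\label{s2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $V$, and $L_2(V)$ for the space of Hilbert--Schmidt operators. The following assumptions hold throughout.
\begin{itemize}
\item[{\bf(A1)}] $A$ is self-adjoint and strictly negative, and its inverse is compact.
\item[{\bf(A2)}] $F:V\to V$ is Lipschitz with constant $c_{DF}>0$, and $F(0)=0$.
\item[{\bf(A3)}] $G:V\to L_2(V)$ is Lipschitz with constant $c_{DG}$, and $G(0)=0$.
\end{itemize}
In \cite{DGNS} the map $G$ also has a bounded second derivative, which we do not need. By {\bf(A1)} there are an orthonormal basis $(e_i)_{i\in\NN}$ and numbers $0<\lambda_1\le\lambda_2\le\cdots$ with $S(t)e_i=e^{-\lambda_it}e_i$. In particular $\|S(t)v\|\le e^{-\lambda_1t}\|v\|$. Let $E$ be the dense subspace of finite linear combinations of the $e_i$.

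Fix $\beta'>1/2$ and a path $\omega:[0,\infty)\to V$ such that
\[
 \hn{\omega}_{\beta',a,b}:=\sup_{a\le s<t\le b}\frac{\|\omega(t)-\omega(s)\|}{(t-s)^{\beta'}}<\infty\qquad\text{for all }0\le a<b.
\]
As in \cite{CGGS,DGNS}, a \emph{solution} is a continuous function $u:[0,\infty)\to V$ with
\begin{equation}\label{mild}
 u(t)=S(t)u_0+\int_0^tS(t-r)F(u(r))\,dr+\int_0^tS(t-r)G(u(r))\,d\omega(r),\qquad t\ge0,
\end{equation}
such that, for some $\beta\in(1/2,\beta')$, the quantity $s^\beta\|u(t)-u(s)\|/(t-s)^\beta$ is bounded on $0<s<t\le T$ for every $T$. Existence and uniqueness for twice differentiable $G$ are treated in those papers. They play no role here, since we estimate an arbitrary given solution.

Besides continuity, we use only two properties of $u$. First, $u$ is $\beta$-H\"older on compact subintervals of $(0,\infty)$. Second, by additivity of the integrals, for $0<s<t$ and $\phi\in E$,
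\begin{equation}\label{weak}
 (u(t)-S(t-s)u(s),\phi)=\int_s^t(F(u(r)),S(t-r)\phi)\,dr+\int_s^t\big(G(u(r))^*S(t-r)\phi,\,d\omega(r)\big).
\end{equation}
The last integrand is $\beta$-H\"older on $[s,t]$, because $s>0$ and $r\mapsto S(t-r)\phi$ is smooth. The integral is thus an ordinary Young integral, that is, the limit of its Riemann sums \cite{You}.

In \cite{CGGS,DGNS} this integral is written as a series, over the coordinates of $\omega$, of Z\"ahle's fractional integrals. The result is the same. Indeed, Z\"ahle's integral equals the Riemann--Stieltjes integral for scalar H\"older functions whose exponents have sum larger than one \cite[Theorem 4.2.1]{Zah}, and the projections of $\omega$ onto $\operatorname{span}\{e_1,\dots,e_n\}$ converge to $\omega$ in the $\beta$-H\"older norm on $[s,t]$.

For $f:[a,b]\to V$ put
\[
 [f]_{a,b}:=\sup\bigg(\sum_{j=0}^{n-1}\|f(t_{j+1})-f(t_j)\|^2\bigg)^{1/2},
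\]
the supremum being over all finite \emph{equidistant} sequences $a\le t_0<\dots<t_n\le b$. This quantity increases with the interval, and it is finite if $f$ is $1/2$-H\"older. We also set
\begin{equation}\label{K}
 k:=\frac{1}{2^{\beta'}-\sqrt2},\qquad K:=1+4k.
\end{equation}

\begin{lemma}\label{young}
If $f:[s,t]\to V$ is $1/2$-H\"older, then
\[
 \bigg|\int_s^t(f(r),d\omega(r))\bigg|\le\big(\|f(s)\|+k[f]_{s,t}\big)\,\hn{\omega}_{\beta',s,t}(t-s)^{\beta'}.
\]
\end{lemma}

\begin{proof}
Put $W=\hn{\omega}_{\beta',s,t}(t-s)^{\beta'}$. Let $I_m$ be the left-point Riemann sum for the points $t_j=s+j2^{-m}(t-s)$, $0\le j\le2^m$. Then $|I_0|\le\|f(s)\|W$, and for $m\ge1$
\[
 I_m-I_{m-1}=\sum_{j=0}^{2^{m-1}-1}\big(f(t_{2j+1})-f(t_{2j}),\ \omega(t_{2j+2})-\omega(t_{2j+1})\big).
\]
By the Cauchy--Schwarz inequality, $|I_m-I_{m-1}|\le2^{(m-1)/2-m\beta'}[f]_{s,t}W$. It remains to note that $\sum_{m\ge1}2^{(m-1)/2-m\beta'}=k$.
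\end{proof}

The next lemma is where self-adjointness enters.

\begin{lemma}\label{square}
Let $h>0$ and $v_0,\dots,v_n\in V$, and put $R_j=v_{j+1}-S(h)v_j$. Then
\[
 \bigg(\sum_{j=0}^{n-1}\|v_{j+1}-v_j\|^2\bigg)^{1/2}\le\|v_0\|+2\bigg(\sum_{j=0}^{n-1}\|R_j\|^2\bigg)^{1/2}.
\]
In particular, $[S(t-\cdot)\phi]_{s,t}\le\|\phi\|$ for all $\phi\in V$ and $s<t$.
\end{lemma}

\begin{proof}
Put $w_j=v_j-S(h)v_j$, so that $v_{j+1}-v_j=R_j-w_j$. By the triangle inequality, it suffices to prove
\[
 \sum_{j<n}\|w_j\|^2\le\|v_0\|^2+\sum_{j<n}\|R_j\|^2.
\]
This can be checked in each coordinate of the basis $(e_i)$. So let $v_j,w_j,R_j$ be real numbers and let $S(h)$ be multiplication by $x\in(0,1)$. Then $w_{j+1}=xw_j+(1-x)R_j$, and convexity gives $w_{j+1}^2\le xw_j^2+(1-x)R_j^2$. Summing over $j<n$ yields
\[
 (1-x)\sum_{j<n}w_j^2\le w_0^2+(1-x)\sum_{j<n}R_j^2.
\]
Since $w_0^2=(1-x)^2v_0^2\le(1-x)v_0^2$, dividing by $1-x$ proves the claim.

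For the last assertion, given equidistant $s\le t_0<\dots<t_n\le t$, take $v_j=S(t-t_{n-j})\phi$. Then all $R_j$ vanish and $\|v_0\|\le\|\phi\|$.
\end{proof}

We can now compare a solution with an orbit of the semigroup.

\begin{lemma}\label{local}
Let $u$ be a solution and let $0\le a<b$ satisfy
\[
 c_{DF}(b-a)+Kc_{DG}\hn{\omega}_{\beta',a,b}(b-a)^{\beta'}\le\kappa<1.
\]
Then
\[
 \|u(t)-S(t-a)u(a)\|\le\frac{\kappa}{1-\kappa}\,\|u(a)\|\qquad\text{for all }t\in[a,b].
\]
\end{lemma}

\begin{proof}
We may assume $a>0$, since the case $a=0$ follows by applying the result on $[\varepsilon,b]$ and letting $\varepsilon\downarrow0$. Then $M=\sup_{[a,b]}\|u\|$ and $N=[u]_{a,b}$ are finite. Put $\tau=b-a$ and
\[
 Y=c_{DF}\tau M+c_{DG}\hn{\omega}_{\beta',a,b}\tau^{\beta'}\big(M+k(M+N)\big).
\]

Let $a\le s<t\le b$, let $\phi\in E$ be a unit vector, and set $f(r)=G(u(r))^*S(t-r)\phi$. By {\bf(A3)} we have $\|f(s)\|\le c_{DG}M$ and, for $r,r'\in[s,t]$,
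\[
 \|f(r')-f(r)\|\le c_{DG}\|u(r')-u(r)\|+c_{DG}M\|S(t-r')\phi-S(t-r)\phi\|.
\]
Hence $[f]_{s,t}\le c_{DG}(N+M)$ by Lemma \ref{square}. Apply Lemma \ref{young} in \eqref{weak} and take the supremum over $\phi$. Since $t-s\le\tau$ and $\beta'>1/2$, we get
\begin{equation}\label{rem}
\begin{split}
 \|u(t)-S(t-s)u(s)\|&\le c_{DF}(t-s)M+c_{DG}\hn{\omega}_{\beta',a,b}(t-s)^{\beta'}\big(M+k(M+N)\big)\\
 &\le Y\Big(\frac{t-s}{\tau}\Big)^{1/2}.
\end{split}
\end{equation}

Taking $s=a$ in \eqref{rem} gives $M\le\|u(a)\|+Y$. Next apply Lemma \ref{square} to $v_j=u(t_j)$, for any equidistant sequence in $[a,b]$. By \eqref{rem} we have $\sum_j\|R_j\|^2\le Y^2$, and therefore
\[
 N\le M+2Y\le3(\|u(a)\|+Y).
\]
Inserting these two bounds in the definition of $Y$, we obtain
\[
 Y\le\big(c_{DF}\tau+(1+4k)c_{DG}\hn{\omega}_{\beta',a,b}\tau^{\beta'}\big)(\|u(a)\|+Y)\le\kappa(\|u(a)\|+Y).
\]
Thus $Y\le\kappa\|u(a)\|/(1-\kappa)$, and \eqref{rem} with $s=a$ completes the proof.
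\end{proof}

\section{Exponential stability of the trivial solution}\label{s3}

We use the following notion of stability, which is uniform in the initial value.

\begin{definition}\label{def}
The trivial solution of \eqref{mild} is \emph{exponentially stable with rate} $\rho>0$ if there is $C(\omega)<\infty$ such that every solution satisfies $\|u(t)\|\le C(\omega)e^{-\rho t}\|u_0\|$ for all $t\ge0$.
\end{definition}

Let $0<\lambda\le\lambda_1$, and let $c_S$ and $c$ be any constants with
\begin{equation}\label{const}
 c_S\ge1,\qquad c_Sc\ge K.
\end{equation}
We assume that the following conditions hold for some $\mu\in(0,1/(c_Sc_{DF}))$.
\begin{itemize}
\item[{\bf(S1)}] There are times $0=T_0<T_1<\cdots$ such that, for all $i\ge0$,
\[
 c\,c_{DG}\hn{\omega}_{\beta',T_i,T_{i+1}}(T_{i+1}-T_i)^{\beta'}+c_{DF}(T_{i+1}-T_i)\le c_{DF}\mu.
\]
\item[{\bf(S2)}] There is $D>0$ with $\liminf_{n\to\infty}T_n/n\ge D$.
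\item[{\bf(S3)}] The following number is positive:
\[
 \rho^*:=\lambda-\frac{c_Sc_{DF}\mu}{(1-c_Sc_{DF}\mu)D}\,e^{\lambda\mu}.
\]
\end{itemize}

\begin{remark}
These are the conditions of \cite{DGNS}, slightly weakened: there $\lambda<\lambda_1$, equality holds in {\bf(S1)}, and {\bf(S1)} and {\bf(S2)} are required for every $\mu$. In that paper $c_S$ and $c=c_{\alpha,\beta,\beta'}$ are unspecified constants in upper bounds, and $c_S$ is enlarged as the proof proceeds. Theorem 7 there thus asserts stability when these constants are chosen large enough. Condition \eqref{const} makes the choice explicit: one may take $c_S=1$ and $c=K$, which depends only on $\beta'$, or any larger values.
\end{remark}

\begin{theorem}\label{main}
Assume {\bf(A1)}--{\bf(A3)} and {\bf(S1)}--{\bf(S3)}, and let $0<\rho<\rho^*$. Then the solutions of \eqref{mild} satisfy
\[
 \lim_{t\to\infty}e^{\rho t}\|u(t)\|=0,
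\]
uniformly for $u_0$ in bounded sets, and the trivial solution is exponentially stable with rate $\rho$.
\end{theorem}

\begin{proof}
Put $\kappa=c_Sc_{DF}\mu<1$ and $q=\kappa e^{\lambda\mu}/(1-\kappa)$, so that $\rho^*=\lambda-q/D$. By {\bf(S1)} and \eqref{const}, each interval $[T_n,T_{n+1}]$ has length at most $\mu$ and satisfies the hypothesis of Lemma \ref{local}. Hence, for $t\in[T_n,T_{n+1}]$,
\[
 \|u(t)\|\le\Big(e^{-\lambda(t-T_n)}+\frac{\kappa}{1-\kappa}\Big)\|u(T_n)\|\le(1+q)e^{-\lambda(t-T_n)}\|u(T_n)\|.
\]
By induction and $1+q\le e^q$,
\begin{equation}\label{global}
 \|u(t)\|\le e^{(n+1)q-\lambda t}\|u_0\|,\qquad t\in[T_n,T_{n+1}].
\end{equation}
By {\bf(S2)} these intervals cover $[0,\infty)$. On the $n$th one,
\[
 e^{\rho t}\|u(t)\|\le e^{(n+1)q-(\lambda-\rho)T_n}\|u_0\|.
\]
Since $(\lambda-\rho)D>q$, condition {\bf(S2)} shows that the exponent tends to $-\infty$. It does not depend on $u_0$, and both assertions follow.
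\end{proof}

\section{Stopping time analysis}\label{s4}

We now verify {\bf(S1)} and {\bf(S2)} for an fBm. Let $Q$ be a nonnegative trace class operator on $V$, with an orthonormal basis of eigenvectors $\tilde e_i$ and eigenvalues $q_i$. Let $B^H=\sum_i\sqrt{q_i}\,b_i^H\tilde e_i$, where the $b_i^H$ are independent two-sided standard real fBms. Denote by $\PP$ the law of $B^H$ on the space of continuous paths $\omega:\RR\to V$ with $\omega(0)=0$. Fix $1/2<\beta'<\beta''<H$. We use two standard facts.

First, the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ form a measurable flow that preserves $\PP$ and is ergodic \cite{MS,GS}. Second, the set $\Omega$ of locally $\beta''$-H\"older paths is invariant and has full measure, and
\begin{equation}\label{moment}
 \big(\EE\hn{\omega}_{\beta'',-\mu,\mu}^2\big)^{1/2}\le C_0\,\mu^{H-\beta''}\sqrt{\tr(Q)},\qquad\mu>0,
\end{equation}
where $C_0$ depends only on $H$ and $\beta''$. This follows from self-similarity and Kolmogorov's continuity theorem \cite[Theorem 1.4.1]{Kun}, since $\EE\|\omega(t)-\omega(s)\|^p\le c_p\,\tr(Q)^{p/2}|t-s|^{pH}$ for all $p\ge2$.

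Given $\mu>0$, put $\eta=c\,c_{DG}/c_{DF}$ and define the random variables
\[
 X(\omega)=\sup_{r\in[-\mu,0]}\hn{\omega}_{\beta'',r,r+\mu},\qquad
 \Phi(\omega)=\frac1\mu\big(1+\eta\mu^{\beta''-1}X(\omega)\big)^{1/\beta''}.
\]

\begin{theorem}\label{stop}
For every $\omega\in\Omega$ there are times $T_i$ satisfying {\bf(S1)} with equality. On an invariant set of full measure they satisfy {\bf(S2)} with $D=1/\EE\Phi$, and
\begin{equation}\label{D}
 1\le\frac{\mu}{D}\le\Big(1+C_0\,\eta\,\mu^{H-1}\sqrt{\tr(Q)}\Big)^{1/\beta''}.
\end{equation}
In particular, $D\to\mu$ as $\tr(Q)\to0$.
\end{theorem}

\begin{proof}
We have $X\le\hn{\omega}_{\beta'',-\mu,\mu}$ and $1/\beta''<2$. The inequalities of Jensen and Minkowski therefore give
\[
 1\le\mu\,\EE\Phi\le\big(1+\eta\mu^{\beta''-1}(\EE X^2)^{1/2}\big)^{1/\beta''},
\]
and \eqref{D} follows from \eqref{moment}.

Let $\omega\in\Omega$. As $\beta''>\beta'$, the quotient $\|\omega(t)-\omega(s)\|/|t-s|^{\beta'}$, extended by zero to the diagonal, is continuous. Given $T_i$, the function $\tau\mapsto\tau+\eta\hn{\omega}_{\beta',T_i,T_i+\tau}\tau^{\beta'}$ is thus continuous. It vanishes at $0$ and is at least $\mu$ at $\mu$, so it equals $\mu$ at some $\tau_i\in(0,\mu]$. Setting $T_{i+1}=T_i+\tau_i$ gives {\bf(S1)} with equality.

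For every $t\in[T_i,T_{i+1}]$ we have $\hn{\omega}_{\beta',T_i,T_{i+1}}\le\tau_i^{\beta''-\beta'}X(\theta_t\omega)$, as one sees by taking $r=T_i-t$ in the definition of $X$. Consequently
\[
 \mu\le\tau_i+\eta X(\theta_t\omega)\tau_i^{\beta''}\le\tau_i^{\beta''}\big(\mu^{1-\beta''}+\eta X(\theta_t\omega)\big),
 \qquad\text{that is,}\qquad \frac1{\tau_i}\le\Phi(\theta_t\omega).
\]
Integrating over $[T_i,T_{i+1}]$ and summing over $i<n$, we find
\begin{equation}\label{count}
 n\le\int_0^{T_n}\Phi(\theta_t\omega)\,dt.
\end{equation}
The integrand is locally bounded, so $T_n\to\infty$. By Birkhoff's theorem, $t^{-1}\int_0^t\Phi(\theta_s\omega)\,ds\to\EE\Phi$ on an invariant set of full measure. On this set \eqref{count} gives $\limsup_n n/T_n\le\EE\Phi$, which is {\bf(S2)}.
\end{proof}

\begin{remark}
The lower bound for $\tau_i$ is the one found in the proof of \cite[Lemma 11]{DGNS}. That paper, like \cite[Lemma 3.1]{DHC}, then counts the stopping times in consecutive blocks of fixed length. Integrating instead, as in \eqref{count}, avoids any correction at the ends of the blocks. In the notation of \cite[Theorem 14]{DGNS} our constant is $D=\mu d$, which is at least the value $\mu d/(1+d\bar d)$ obtained there.
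\end{remark}

\section{Comparison with the deterministic equation}\label{s5}

When $G=0$, Gronwall's inequality gives $\|u(t)\|\le e^{-(\lambda_1-c_{DF})t}\|u_0\|$, with equality for $F(v)=c_{DF}v$ and $u_0=e_1$. Every smaller rate survives a sufficiently small noise.

\begin{corollary}\label{small}
Assume {\bf(A1)}--{\bf(A3)}, $H\in(1/2,1)$ and $0<\rho<\lambda_1-c_{DF}$. There is $\delta>0$, depending only on $H$, $\lambda_1$, $c_{DF}$ and $\rho$, with the following property. If $c_{DG}^2\tr(Q)<\delta$, then the trivial solution of \eqref{spde} is exponentially stable with rate $\rho$ for all $\omega$ in an invariant set of full measure, and $C(\omega)$ can be chosen measurable.
\end{corollary}

\begin{proof}
Fix $1/2<\beta'<\beta''<H$, and take $\lambda=\lambda_1$, $c_S=1$ and $c=K$. For $0<\mu<1/c_{DF}$, Theorem \ref{stop} provides {\bf(S1)} and {\bf(S2)} on an invariant set of full measure, with
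\[
 \rho^*\ge\lambda_1-\frac{c_{DF}\,e^{\lambda_1\mu}}{1-c_{DF}\mu}\bigg(1+\frac{C_0K\mu^{H-1}}{c_{DF}}\,c_{DG}\sqrt{\tr(Q)}\bigg)^{1/\beta''}.
\]
Choose $\mu$ so small that $\lambda_1-c_{DF}e^{\lambda_1\mu}/(1-c_{DF}\mu)>\rho$, and then $\delta$ so small that the right-hand side exceeds $\rho$. Theorem \ref{main} now applies. By \eqref{global} and \eqref{count}, we may take
\[
 C(\omega)=\sup_{t\ge0}\,\exp\bigg(q-(\lambda_1-\rho)t+q\int_0^t\Phi(\theta_s\omega)\,ds\bigg),
\]
with $q$ as in the proof of that theorem. This is measurable, and it is finite on the set above because $q\,\EE\Phi=\lambda_1-\rho^*<\lambda_1-\rho$.
\end{proof}

The small noise result of \cite[Section 5]{DGNS} assumes $\lambda>c_Sc_{DF}$, where $\lambda<\lambda_1$ and $c_S\ge1$, so it is contained in Corollary \ref{small}. The example at the start of this section shows that the threshold $\lambda_1-c_{DF}$ cannot be raised.

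\end{document}
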